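\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\gcal}{\mathcal G}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Eigenbases with boundedly many critical points]{Orthonormal eigenbases with boundedly many critical points on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
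We prove that, in every sufficiently large dimension $n$, the standard flat torus has an orthonormal basis of Laplace eigenfunctions with a uniformly bounded number of critical points, the constant excepted. On a two-fold quotient, all but finitely many members of the basis are perfect Morse functions, with exactly $2^n$ critical points. Thus the number of critical points, whose growth is the subject of a question of Yau, need not grow along any subsequence of an eigenbasis.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Two recent articles show that a Laplace eigenfunction of large eigenvalue on a closed surface nearly always has many critical points. Gu and Yau \cite{GY} proved that on an orientable surface the number of critical points tends to infinity with the eigenvalue, unless the surface is a torus with a Killing field. Xie, Yau and Zhang \cite{XYZ} obtained a lower bound proportional to the frequency, with nonflat tori of infinite isometry group as the only exceptions. Their bound holds in particular for every eigenfunction on a flat two-dimensional torus.

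These results concern a problem of Yau \cite[Problem 76]{Y}, who asked whether the number of critical points of the $j$th eigenfunction of a closed manifold increases with $j$. Jakobson and Nadirashvili \cite{JN} found a metric on $\T^2$ for which it stays bounded along a subsequence. Their example leaves open whether the number must grow along \emph{some} subsequence:
\begin{equation}\label{QUESTION}
\text{Is }\ \limsup_{j\to\infty}\#\operatorname{Crit}(u_j)=\infty\ \text{ for every orthonormal eigenbasis $\{u_j\}$ of every closed manifold?}
\end{equation}
For nodal domains the analogous statement fails, since Jung and Zelditch \cite{JZ} constructed an eigenbasis of the flat $3$-torus whose nonconstant members have two nodal domains. Every nodal domain contains a critical point, so a bound on critical points is the stronger requirement. In fact no flat $3$-torus admits such a bound (Remark \ref{LOWDIM}).

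We show that the answer to \eqref{QUESTION} is negative in high dimensions, and that the count can be the smallest one that Morse theory allows. Let $\T^n=\R^n/2\pi\Z^n$, and let $\T^n_*$ be its quotient by the translation through $(\pi,\dots,\pi)$, which is again a flat torus.

\begin{theorem}\label{MAIN}
There is $n_0$ such that the following holds for every $n\ge n_0$.
\begin{itemize}
\item[(i)] $L^2(\T^n)$ has an orthonormal basis of real eigenfunctions such that every nonconstant member is a Morse function, and all but finitely many members have exactly $2^{n+1}$ critical points.

\item[(ii)] $L^2(\T^n_*)$ has an orthonormal basis of real eigenfunctions such that every nonconstant member is a Morse function, and all but finitely many members have exactly $2^n$ critical points, $\binom ni$ of them of index $i$.
\end{itemize}
\end{theorem}

Apart from finitely many exceptions, the functions in (ii) have one local maximum and one local minimum. All their superlevel and sublevel sets are therefore connected.

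The theorem is about a choice of basis, and it has to be: the eigenfunction $\sum_i\cos(dx_i)$ has $(2d)^n$ critical points. It says nothing about metrics with simple spectrum, and so it does not conflict with Yau's expectation of growth for generic metrics. The number $n_0$ is effective but very large.

We now describe the proof. Fix an eigenvalue $N=\lambda^2\geq 4$ and put $S=\{k\in\Z^n:|k|^2=N\}$. For $U\subset S$ let $E(U)$ be the real span of $\cos(k\cdot x)$ and $\sin(k\cdot x)$, $k\in U$, so that $E(S)$ is the eigenspace. We call $U$ \emph{symmetric} if $U=-U$. A function on $\T^n$ is \emph{good} if it is a Morse function with exactly $2^{n+1}$ critical points. A \emph{frame} is a set of $n$ vectors of $S$ with determinant $\pm2$. A sum of $n$ plane waves whose frequencies form a frame is good, however long the frequencies are.

Write $k=(k',k'')\in\Z^{15}\oplus\Z^{n-15}$, and call $k'$ the \emph{head} and $k''$ the \emph{tail} of $k$. A vector $k\in S$ is \emph{regular} if its tail is a primitive vector, and \emph{singular} otherwise. We set aside a thin supply of spare frequencies,
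\[
Z=\{k\in S:\ k\text{ is regular and its fifteenth coordinate is }0\text{ or }\pm1\}.
\]
The proof has two parts. In both statements $n\ge n_0$, and $N$ is large in terms of $n$.

\begin{lemma}\label{REGLEM}
If $P$ is a symmetric set of regular vectors with $Z\subset P\subset S$, then $E(P)$ has an orthonormal basis of good functions.
\end{lemma}

The reason is that every regular vector lies in a frame. The frames overlap, but a sequence of small rotations makes this harmless.

\begin{lemma}\label{SINGLEM}
There are a symmetric set $A\subset S\setminus Z$ containing all singular vectors, and an orthonormal basis of $E(A)$, with the following property. For each member $f$ of the basis there is $h\in E(Z)$ such that $f+th$ is good for all $t>0$.
\end{lemma}

This is the main step. A complete basis has to account for frequencies $k=dk_0$ with $d$ large, which lie in no frame. We spread such a frequency thinly over many good functions. Spreading one bad vector over many members of a basis is an idea from the construction of uniformly bounded systems, due to Olevskii (see also \cite{OP}). In a finite-dimensional space, however, it leaves one vector over, and that vector is not good. Using quaternions, we arrange that the frequencies of the leftover vector have coordinates of size about $\sqrt d$ in suitable frames. We then spread the leftover vector in its turn, and continue until the last one becomes good after an arbitrarily small perturbation. The frequencies needed for this process are chosen at random, so that different singular vectors use disjoint sets of them.

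\section{Background and notation}

We use normalized Lebesgue measure on $\T^n$ and write $\chi_k(x)=e^{ik\cdot x}$. Suppose that $U\subset S$ contains no pair of opposite vectors, and let $\C[U]$ be the complex span of the $\chi_k$, $k\in U$. If $\phi$ runs through an orthonormal basis of $\C[U]$, then the functions
\begin{equation}\label{REAL}
\sqrt2\,\Re\phi,\qquad \sqrt2\,\Re(i\phi)
\end{equation}
form an orthonormal basis of $E(U)$. The rows of the discrete Fourier matrix give an orthonormal basis of $\C[U]$ in which all coefficients have modulus $(\#U)^{-1/2}$. We call it the \emph{flat basis}.

\subsection{Counting critical points}

\begin{lemma}\label{MORSE}
Let $k_1,\dots,k_n\in\Z^n$ be linearly independent, and let $c_1,\dots,c_n$ be nonzero complex numbers. Let $I\subset\{1,\dots,n\}$, and suppose that $|c_j|\ge\gamma>0$ for $j\in I$. Let $g$ be a smooth real function on $\T^n$ of the form $g(x)=G((k_j\cdot x)_{j\in I})$, where $|\nabla G|\le\gamma/2$ and $\|\nabla^2G\|\le\gamma/2$ everywhere. Then $\Re\sum_jc_j\chi_{k_j}+g$ is a Morse function with exactly $2^n|\det(k_1,\dots,k_n)|$ critical points.
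\end{lemma}

\begin{proof}
Replace $g$ by $sg$ with $0\le s\le1$, and use the local coordinates $\theta_j=k_j\cdot x+\arg c_j$. The main term is $\sum|c_j|\cos\theta_j$. At a critical point, $|\sin\theta_j|\le1/2$ for $j\in I$ and $\sin\theta_j=0$ for $j\notin I$. The Hessian there has two diagonal blocks. The block indexed by the complement of $I$ is diagonal with entries $\pm|c_j|$. The other is a diagonal matrix with entries of modulus at least $\sqrt3\gamma/2$, plus a matrix of norm at most $\gamma/2$. So all critical points are nondegenerate for all $s$, and their number does not depend on $s$. For $s=0$ it is as stated, because $x\mapsto\theta$ is a covering of $\T^n$ of degree $|\det(k_1,\dots,k_n)|$.
\end{proof}

\subsection{Small rotations}

The good functions form an open cone in $E(S)$, and so do the Morse functions. Let $\Omega$ be either of these cones.

\begin{lemma}\label{ROT}
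Suppose that a subspace $F\subset E(S)$ has an orthonormal basis contained in $\Omega$. Let $f\perp F$ be a unit vector, and suppose that there is $h\in F$ with $f+th\in\Omega$ for all $t>0$. Then $F\oplus\R f$ has an orthonormal basis contained in $\Omega$.
\end{lemma}

\begin{proof}
We may assume $h\ne0$. Adjoin $f$ to the given basis, and apply the rotation in the plane of $f$ and $h$ that takes $f$ to $(f+th)/\|f+th\|$. For small $t$ the other basis vectors stay in the open set $\Omega$.
\end{proof}

\begin{cor}\label{COVER}
Let $P\subset S$ be symmetric. If every $k\in P$ lies in a frame contained in $P$, then $E(P)$ has an orthonormal basis of good functions. If $P$ spans $\R^n$, then $E(P)$ has an orthonormal basis of Morse functions.
\end{cor}

\begin{proof}
Suppose that $P_0\subsetneq P$ is symmetric and that $E(P_0)$ has a basis of the required kind; we start with $P_0=\emptyset$. Choose a frame $B\subset P$ not contained in $P_0$, and put $U=B\setminus P_0$ and $h=\sum_{k\in B\cap P_0}\cos(k\cdot x)$. Let $f$ be one of the functions \eqref{REAL} formed from the flat basis of $\C[U]$. By Lemma \ref{MORSE} with $g=0$, the function $f+th$ is good for $t>0$. Lemma \ref{ROT} lets us adjoin these functions $f$ one at a time, and so replace $P_0$ by $P_0\cup U\cup(-U)$. The second statement is proved in the same way, with any $n$ independent vectors in place of a frame.
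\end{proof}

\subsection{Classical results}\label{CLASSICAL}

A \emph{primitive system} in a lattice is a list of vectors that extends to a basis. A list in $\Z^d$ is primitive if and only if it is linearly independent modulo every prime. We write $e_i$ for the standard unit vectors, and $\Lambda_d\subset\Z^d$ for the sublattice of index two of vectors with even coordinate sum. We regard $\Z^4\subset\Z^{15}\subset\Z^n$ as the lattices of the first four and the first fifteen coordinates. We use the following facts.

\begin{itemize}
\item[(A)] Let $r_s(t)$ be the number of $y\in\Z^s$ with $|y|^2=t$. Then $r_4(t)>0$ for all $t\ge0$ (Lagrange), and $r_4(t)\ge8t$ for odd $t$ (Jacobi). For fixed $s\ge5$, the ratio $r_s(t)/t^{s/2-1}$ lies between two positive constants for all $t\ge1$ (Hardy). See \cite{G}.

\item[(B)] Let $f_1,\dots,f_d$ be independent vectors in a lattice of rank $d$, and suppose that $f_1,\dots,f_e$ is a primitive system. Then this system extends to a basis by vectors of length at most $\max\{\max_{i>e}|f_i|,\frac12\sum_{i\le d}|f_i|\}$. Indeed, the $i$th basis vector can be taken to be either $f_i$ or $\sum_{j\le i}\mu_jf_j$ with all $|\mu_j|\le\frac12$. See \cite[Chapter V]{C}.

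\item[(C)] If $H\ge1$ and $K\subset\Z^{32}\cap[-H,H]^{32}$, there are signs $\epsilon_\omega=\pm1$ such that
\[
\sup_\theta\Big|\sum_{\omega\in K}\epsilon_\omega e^{i\omega\cdot\theta}\Big|\le C\sqrt{\#K\,\log(2H)},
\]
with $C$ absolute (Kahane--Salem--Zygmund, \cite[Chapter 6]{K}).

\item[(D)] If all frequencies of a trigonometric polynomial $G$ have coordinates of modulus at most $H$, then $\|\partial_jG\|_\infty\le H\|G\|_\infty$ for every $j$ (Bernstein).
\end{itemize}

\subsection{The parameters}\label{PARAM}

Two absolute integers $H_*\ge9$ and $M_*\ge2$ are fixed in Section \ref{BASIS}, by estimates that involve none of the other parameters. Put $R=M_*+500$ and $\rho=1/(100R)$. Choose an integer $q>3R(R+1)$ such that
\begin{equation}\label{QCHOICE}
\sum_{p\text{ prime}}p^R\Big(\frac3{2p}\Big)^q\le\frac18,
\end{equation}
and put $L=36q$. We write $n=15+L+b$, so that tails lie in $\Z^L\oplus\Z^b$. The component of $x\in\Z^n$ in $\Z^L$ is denoted by $x^\flat$. The integer $b$ must exceed a constant determined in Proposition \ref{CHAINS}, and this defines $n_0$.

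From now on, \emph{constants $C$ are independent of $b$ and $N$, and $\lambda$ is assumed large in terms of $n$.}

\section{Frames and regular frequencies: Proof of Lemma \ref{REGLEM}}

For $v\in\Z^n$, let $u(v)\in\Z^L$ be the primitive vector in the direction of $v^\flat$. If $v^\flat=0$, let $u(v)$ be the first unit vector of $\Z^L$.

\begin{definition}\label{ADM}
A list $(v;z_1,\dots,z_e)$ in $\Z^n$, with $0\le e<R$, is \emph{admissible} if
\begin{itemize}
\item[(a)] $v''$ is primitive and $|v''|\le\lambda$;
\item[(b)] $u(v),z_1^\flat,\dots,z_e^\flat$ is a primitive system in $\Z^L$;
\item[(c)] $|u(v)|+\sum_i|z_i^\flat|\le3\lambda/2$.
\end{itemize}
\end{definition}

\begin{lemma}\label{TAILS}
The tails of an admissible list extend to a basis of $\Z^{L+b}$ by vectors $c_1,\dots,c_s$ of length at most $0.8\lambda$, where $s\ge2$.
\end{lemma}

\begin{proof}
The vector $v''$ is primitive in $\Gamma=\Z u(v)\oplus\Z^b$. Together with $b$ suitable unit vectors of $\Gamma$ it is linearly independent. By (B) it extends to a basis of $\Gamma$ by vectors of length at most $(\lambda+b)/2$. Likewise, the system in (b) extends to a basis of $\Z^L$ by vectors of length at most $3\lambda/4+L/2$. Since $\Z^{L+b}/\Gamma=\Z^L/\Z u(v)$, the two sets of new vectors together complete $v'',z_1'',\dots,z_e''$ to a basis. Their number is at least $L+b-R\ge2$.
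\end{proof}

\begin{lemma}\label{FRAME}
A set $B\subset S$ can be completed to a frame by vectors of $Z$ in each of the following cases.
\begin{itemize}
\item[(i)] $B$, suitably ordered, is an admissible list.
\item[(ii)] $B$ is obtained by a unimodular change of basis from the union of a basis of $\Lambda_{15}$ and an admissible list.
\end{itemize}
\end{lemma}

\begin{proof}
Take $c_1,\dots,c_s$ from Lemma \ref{TAILS}, and view them as vectors with head zero. If $c\in\Z^n$ has its first four coordinates zero and $|c|\le\lambda$, then by (A) there is a vector $\widehat c\in S$ with $\widehat c-c\in\Z^4$.

In case (ii), adjoin $\widehat{c_1},\dots,\widehat{c_s}$. The tails of these vectors and of the admissible list form a basis of $\Z^{L+b}$, and $\Lambda_{15}$ has index two in $\Z^{15}$. So the determinant is $\pm2$.

In case (i), use (A) to choose $y$ with $|y|^2=N-1$ such that $y-c_1$ is supported in the coordinates $5,\dots,8$. Adjoin the vectors
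\[
y+e_1,\ y+e_2,\ y+e_3,\ y+e_4,\ y-e_1;\qquad \widehat{c_i}\quad(2\le i\le s);\qquad \widehat{c_2+e_i}\quad(5\le i\le15).
\]
This gives $n$ vectors of $S$. The differences between $y+e_1$ and the next four vectors form a basis of $\Lambda_4$. The remaining $n-4$ vectors, including $y+e_1$, project to a basis of $\Z^n/\Z^4$. So the determinant is again $\pm2$.

In both cases every adjoined vector has some $c_i$ as its tail, and has fifteenth coordinate $0$ or $1$. It therefore lies in $Z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{REGLEM}]
A regular vector $k$ is by itself an admissible list. By Lemma \ref{FRAME}(i) it lies in a frame contained in $\{k\}\cup Z$. Now apply Corollary \ref{COVER}.
\end{proof}

\section{Random configurations of lattice points}

In this section we construct two kinds of random subsets of $S$. Both satisfy prescribed linear relations, while each of their points is spread over a set much larger than the set of singular vectors. Put
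\[
Y=\lfloor\rho\lambda/\sqrt L\rfloor,\qquad \mathcal B=\{\beta\in\Z^b:|\beta|\le0.6\lambda\},\qquad \Theta=\lambda^{13+L}\,\#\mathcal B .
\]

\subsection{Counting singular vectors}

The \emph{depth} $D(k)$ of a singular vector $k$ is the greatest common divisor of the coordinates of $k''$ if $k''\ne0$, and is $\lfloor\lambda\rfloor$ if $k''=0$. Thus $2\le D(k)\le\lambda$.

\begin{lemma}\label{COUNT}
At most $C\Theta D^{-b/5}$ singular vectors have depth $D$. Moreover $\#Z/\Theta\to0$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
The tail of a vector of depth $D$ is $D$ times an integer vector of length at most $\lambda/D$. For each tail there are at most $C\lambda^{13}$ heads, by (A). Comparing lattice points with volumes in $\R^b$, we get the bound
\[
C\Theta\Big(\frac{\lambda/D+\sqrt b}{0.6\lambda-\sqrt b}\Big)^b .
\]
Since $2^{-4/5}<0.6$, for large $\lambda$ and all $2\le D\le\lambda$ we have
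\[
D^{1/5}(\lambda/D+\sqrt b)\le2^{-4/5}\lambda+\lambda^{1/5}\sqrt b\le0.6\lambda-\sqrt b .
\]
This proves the first claim. For fixed $n$ we have $\#Z=O(\lambda^{n-3})$ by (A), while $\Theta$ has order $\lambda^{n-2}$.
\end{proof}

\subsection{A sieve}

We call a list of random vectors $\zeta_1,\dots,\zeta_m\in\Z^L$ \emph{spread} if
\[
\PP\Big(\sum_i\gamma_i\zeta_i\equiv y\bmod p\Big)\le\Big(\frac1p+\lambda^{-1/3}\Big)^q
\]
for every prime $p$, every nonzero $\gamma\in\F_p^m$ and every $y\in\F_p^L$. Note that a uniform random integer in $\{1,\dots,Y'\}$ lies in a given class modulo $p$ with probability at most $1/p+1/Y'$.

\begin{lemma}\label{SIEVE}
Append a spread list to a fixed primitive system in $\Z^L$. Suppose that there are at most $R$ vectors in all, each of length at most $\lambda$. Then the combined list is primitive with probability at least $3/4$.
\end{lemma}

\begin{proof}
The maximal minors have modulus at most $\lambda^R$. So if the list is not primitive, it is dependent modulo a prime $p\le\lambda^R$. There are at most $p^R$ possible relations, and each must involve the random vectors. The probability of failure is therefore at most $\sum_{p\le\lambda^R}p^R(p^{-1}+\lambda^{-1/3})^q$. The primes $p\le\lambda^{1/3}/2$ contribute at most $1/8$ by \eqref{QCHOICE}. The others contribute at most $\lambda^{R(R+1)}(3\lambda^{-1/3})^q$, which tends to zero.
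\end{proof}

\subsection{Sextuples with a prescribed sum}

\begin{lemma}\label{SIX}
Let $\tau\in\Z^n$, with $|\tau|^2$ even and $|\tau|\le\lambda+1$. There are random vectors $x_1,\dots,x_6\in S$ with sum $\tau$ such that
\begin{itemize}
\item[(i)] $\PP(x_i=x)\le C/\Theta$ for all $i$ and all $x\in S$;
\item[(ii)] the list $x_1^\flat,\dots,x_5^\flat$ is spread, and $|x_i^\flat|\le\frac16|\tau^\flat|+\frac32\rho\lambda$ for $i\le5$.
\end{itemize}
\end{lemma}

\begin{proof}
We choose the tails first. Let $\xi_1,\dots,\xi_5\in\{1,\dots,Y\}^L$ and $\beta\in\mathcal B$ be uniform and independent. Taking integer parts coordinatewise, put
\[
x_i''=\lfloor\tau''/6\rfloor+(\xi_i,\beta)\quad(i=1,2,3),\qquad
x_i''=\lfloor\tau''/6\rfloor+(\xi_i,-\beta)\quad(i=4,5),\qquad
x_6''=\tau''-\sum_{i\le5}x_i''.
\]
Then (ii) holds, and each of the six tails takes any given value with probability at most $Y^{-L}/\#\mathcal B$.

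The first three tails lie within $6\rho\lambda$ of $\tau''/6+(0,\beta)$, and the last three lie within $6\rho\lambda$ of $\tau''/6-(0,\beta)$. Hence $|x_i''|\le0.77\lambda$. The integers $N_i=N-|x_i''|^2$ are thus at least $0.4N$, and within each of the two triples they differ by at most $0.01N$. Also
\begin{equation}\label{PARITY}
N_1+\dots+N_6\equiv|\tau''|^2\equiv|\tau'|^2\pmod 2 .
\end{equation}

Given the tails, choose $y\in\Z^{15}$ uniformly subject to
\[
|y-\tau'/2|\le\lambda/20,\qquad |y|^2\equiv N_1+N_2+N_3\pmod 2 .
\]
There are at least $\lambda^{15}/C$ choices, and $|y|^2\le0.32N$. Write $y=(y_1,y_2,y_3)\in(\Z^5)^3$. Define $\alpha_1$ by
\[
2\alpha_1=N_2+N_3-N_1+|y_1|^2-|y_2|^2-|y_3|^2,
\]
and define $\alpha_2,\alpha_3$ by cyclic permutation. These are integers, they are at least $N/30$, and $\alpha_2+\alpha_3=N_1-|y_1|^2$, with the cyclic analogues. In particular they are at most $N$. Choose $a_i\in\Z^5$ with $|a_i|^2=\alpha_i$, uniformly and independently, and put
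\[
x_1'=(y_1,a_2,-a_3),\qquad x_2'=(-a_1,y_2,a_3),\qquad x_3'=(a_1,-a_2,y_3).
\]
Then $|x_i'|^2=N_i$ and $x_1'+x_2'+x_3'=y$. By \eqref{PARITY}, the vector $\tau'-y$ is uniform subject to the same two conditions as $y$, with $N_4+N_5+N_6$ in place of $N_1+N_2+N_3$. We construct $x_4',x_5',x_6'$ from it in the same way.

It remains to prove (i). Given the tails, the value of $x_1'$ determines $y_1,a_2,a_3$. Hence it determines $\alpha_2$, and so $|y_2|^2-|y_3|^2$. By (A), at most $C\lambda^5\cdot\lambda^3$ vectors $y$ are compatible with these data. For each of them the required pair $(a_2,a_3)$ has probability at most $C\lambda^{-6}$. So the conditional probability of any value of $x_1'$ is at most $C\lambda^{8-15-6}=C\lambda^{-13}$. The same argument applies to the other five heads, and (i) follows.
\end{proof}

\subsection{Clouds}

Let $\mathcal O=\Z+\Z\mathbf i+\Z\mathbf j+\Z\mathbf k$ be the ring of quaternions with integer coordinates. Split $\Z^L$ into nine orthogonal copies of $\mathcal O^q=\Z^{4q}$, numbered $0,\dots,8$. Let $H\le2\sqrt\lambda$ be an odd positive integer. Choose, uniformly and independently,
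\begin{itemize}
\item a vector $\xi\in\{1,\dots,Y\}^{4q}$ in the copy numbered $0$;
\item for $1\le\nu\le8$, a vector $w_\nu\in\{1,\dots,\lfloor Y/H\rfloor\}^{4q}$ in the copy numbered $\nu$;
\item a vector $\beta\in\mathcal B$.
\end{itemize}
Let $X$ have tail $(\xi,\beta)$, and choose its head uniformly subject to
\[
|X'|^2=N-|\xi|^2-|\beta|^2-H^2\sum_\nu|w_\nu|^2 .
\]
The right side lies between $N/2$ and $N$. Since $|\omega w|=|\omega||w|$ for $\omega\in\mathcal O$, the set
\[
K=\Big\{X+\sum_{\nu=1}^8\omega_\nu w_\nu:\ \omega_\nu\in\mathcal O,\ |\omega_\nu|=H\Big\}
\]
is contained in $S$. We call it a \emph{cloud of height $H$}. Its \emph{generators} are $X$ and the list $W$ of the $32$ vectors $w_\nu,\mathbf iw_\nu,\mathbf jw_\nu,\mathbf kw_\nu$. Every point of $K$ is $X$ plus an integer combination of $W$ with coefficients of modulus at most $H$. By (A),
\begin{equation}\label{SIZE}
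H^{16}\le\#K\le(3H)^{32}.
\end{equation}
The $\Z^L$-components of the generators and of the points of $K$ have length at most $\rho\lambda$.

\begin{lemma}\label{CLOUD}
The $\Z^L$-components of the generators form a spread list. The cloud meets a fixed set $F\subset S$ with probability at most $CH^{32+L}\#F/\Theta$, and it meets $Z$ with probability at most $C/\lambda$.
\end{lemma}

\begin{proof}
We have $\lfloor Y/H\rfloor\ge\lambda^{1/3}$. Consider a combination of the generators whose coefficients are not all zero modulo $p$. If it involves $X$, then prescribing its value modulo $p$ prescribes all $4q$ coordinates of $\xi$ modulo $p$. Otherwise its component in some copy $\nu$ is $\omega w_\nu$ with $\omega\not\equiv0$. Left multiplication by $\omega$ is a nonzero linear map on $\mathcal O/p\mathcal O$. So each of the $q$ independent quaternion entries of $w_\nu$ must satisfy a nontrivial linear congruence. This proves the first claim.

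For fixed $\omega_1,\dots,\omega_8$, the point $X+\sum\omega_\nu w_\nu$ determines $\xi$, $\beta$, $X'$ and all the $w_\nu$. It therefore takes a given value with probability at most $CH^L/\Theta$, and \eqref{SIZE} gives the second claim. Finally, all points of $K$ have head $X'$. By (A), the last coordinate of $X'$ is $0$ or $\pm1$ with probability at most $C\lambda^{12}/\lambda^{13}$.
\end{proof}

\section{Singular frequencies: Proof of Lemma \ref{SINGLEM}}

\subsection{Chains}

Choose one vector from each pair $\pm k$ of singular vectors. Let $k$ be one of them, of depth $D$. If $k''\ne0$, put $v=(\lfloor k'/D\rfloor,k''/D)$. If $k''=0$, put $v=e_{16}$. In both cases $v''$ is primitive, $|v''|\le\lambda/2$ and $|v|\le\lambda$. Moreover,
\begin{equation}\label{KCOORD}
k\text{ is an integer combination of }v,e_1,\dots,e_{15}\text{ with coefficients of modulus at most }D.
\end{equation}

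Put $H_0=D$. As long as $H_{j-1}>H_*$, let $H_j$ be the least odd integer that is at least $\sqrt{H_{j-1}}$. Then $H_j\le2\sqrt{H_{j-1}}<H_{j-1}$. The sequence therefore stops at an index $J$ with $0\le J\le D$ and $H_J\le H_*$.

For $z\in\Z^n$, let $z^*$ be whichever of $z$ and $z+e_1$ has even squared length. Fix a basis of $\Lambda_{15}$ once and for all.

\begin{definition}\label{CHAINDEF}
Put $K_0=\{k\}$ and $\gcal_0=\emptyset$. A \emph{chain} for $k$ consists of the following data.
\begin{itemize}
\item[(1)] For $1\le j\le J$, a cloud $K_j$ of height $H_j$, with generators $\gcal_j=(X_j,W_j)$.
\item[(2)] A set $K_{J+1}\subset S$ of $M_*$ points. We put $\gcal_{J+1}=K_{J+1}$ and $W_{J+1}=\emptyset$.
\item[(3)] For $1\le j\le J+1$ and each $l\in K_j$, a \emph{block} $B_l\subset S$. It consists of $l$ and, for each \emph{target} $\tau$ of level $j$, a sextuple with sum $\tau$. The targets of level $j$ are the $15$ basis vectors of $\Lambda_{15}$ and the vectors $z^*$ with $z\in\{v\}\cup\gcal_{j-1}\cup W_j$.
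\end{itemize}
We require that $|l^\flat|\le2\rho\lambda$ for $l\in K_{J+1}$, that the sextuples obey the length bound in Lemma \ref{SIX}(ii), and that for every block the list
\begin{equation}\label{LIST}
(v;\ \gcal_{j-1},\ \gcal_j,\ \text{the first five members of each sextuple of }B_l)
\end{equation}
be admissible.
\end{definition}

There are at most $15+1+33+32=81$ targets of any level, so
\[
\#B_l\le487 .
\]
Only condition (b) of Definition \ref{ADM} is a restriction on \eqref{LIST}. Indeed, the list has at most $\max(472,M_*+279)<R$ members. We have $|u(v)|\le\lambda/2$. The five vectors attached to the target $v^*$ have $\Z^L$-components of length at most $\lambda/12+2\rho\lambda$, and for all the other vectors after $v$ this length is at most $2\rho\lambda$. So (c) holds. It still holds if $X_j$ is replaced by a point of $K_j$.

\begin{lemma}\label{BLOCKS}
In a chain, every vector of every block is regular. Each of the following sets can be completed to a frame by vectors of $Z$:
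\[
B_l\quad(l\in K_j,\ 1\le j\le J),\qquad B_l\cup K_{J+1}\quad(l\in K_{J+1}),\qquad K_{J+1}.
\]
\end{lemma}

\begin{proof}
The tails of \eqref{LIST} form a primitive system, by Lemma \ref{TAILS}. The tail of each vector of $B_l$ is an integer combination of them in which some coefficient is $\pm1$. So it is primitive.

In either of the first two sets, replace the sixth member of each sextuple by the sum of that sextuple. This is a unimodular change. The result is the basis of $\Lambda_{15}$ together with a list having the same tails as \eqref{LIST}, except that for $j\le J$ the vector $l$ takes the place of $X_j$. Since $l-X_j$ is an integer combination of $W_j$, this list is admissible, and Lemma \ref{FRAME}(ii) applies. The set $K_{J+1}$ is itself an admissible list, so Lemma \ref{FRAME}(i) applies to it.
\end{proof}

\subsection{Existence of disjoint chains}

\begin{prop}\label{CHAINS}
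If $b$ exceeds an absolute constant and $\lambda$ is large, then there are chains for all the chosen singular vectors such that the sets $B_l\cup(-B_l)$, taken over all blocks of all chains, are disjoint from one another and from $Z$.
\end{prop}

\begin{proof}
We treat the singular vectors in order of decreasing depth. For each of them we go through the levels $j=1,\dots,J+1$, choosing first $K_j$ and then the sextuples of its blocks, one at a time. Clouds are drawn as in Lemma \ref{CLOUD} and sextuples as in Lemma \ref{SIX}. The points of $K_{J+1}$ are drawn one at a time, each as the first member of a random sextuple with sum $0$.

A draw \emph{succeeds} if three conditions hold:
\begin{itemize}
\item the part of \eqref{LIST} chosen so far satisfies (b) of Definition \ref{ADM};
\item the new points avoid $Z$;
\item the new points avoid the set $F$ of all points chosen earlier and their negatives.
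\end{itemize}
It suffices to show that each draw succeeds with positive probability. Points of a single draw are automatically distinct up to sign, by linear independence of the generators of a cloud and of the vectors of a block.

The first condition fails with probability at most $1/4$, by Lemma \ref{SIEVE}. The second fails with probability at most $1/4$ for large $\lambda$, by Lemmas \ref{COUNT}, \ref{SIX} and \ref{CLOUD}.

For the third, let $D$ be the current depth. In a chain of depth $D'$ all clouds have height at most $2\sqrt{D'}$, and there are at most $D'+1$ levels. By \eqref{SIZE} its blocks contain at most $C(D')^{17}$ vectors. Because of the order in which we work, Lemma \ref{COUNT} gives, for $b\ge100$,
\[
\#F\le C\Theta\sum_{D'\ge D}(D')^{17-b/5}\le C\Theta D^{18-b/5}.
\]
By Lemmas \ref{SIX} and \ref{CLOUD}, the new points meet $F$ with probability at most
\[
CD^{16+L/2}\,\frac{\#F}{\Theta}\le CD^{34+L/2-b/5}.
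\]
Here $D\ge2$, and neither $C$ nor $L$ depends on $b$. So this probability is at most $1/4$ once $b$ exceeds an absolute constant.
\end{proof}

\subsection{The basis attached to a chain}\label{BASIS}

Take the chains of Proposition \ref{CHAINS}. Let $A$ consist of all singular vectors and all the sets $\pm B_l$. It is symmetric and disjoint from $Z$. Since blocks contain only regular vectors, $E(A)$ is the orthogonal sum, over the chains, of the spaces $E(\{k\}\cup\bigcup_lB_l)$. We may therefore work with one chain. In this subsection $C_0$ denotes numerical constants that depend on none of the parameters of Section \ref{PARAM}.

For $0\le j\le J+1$ define the unit vector
\[
\sigma_j=(\#K_j)^{-1/2}\sum_{l\in K_j}\epsilon_l\chi_l .
\]
Here $\epsilon_l=1$ for $j=0$ and for $j=J+1$. For $1\le j\le J$ the signs are given by (C), applied to the coefficient vectors of $l-X_j$ with respect to $W_j$. In particular,
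\begin{equation}\label{SUP}
\|\sigma_j\|_\infty\le C_0H_j\qquad(0\le j\le J).
\end{equation}

Let $V_0=\C\chi_k$, and let $V_j=\bigoplus_{l\in K_j}\C[B_l]$ for $j\geq1$. These spaces are mutually orthogonal, and $\sigma_j\in V_j$. For $j\ge1$ and $\phi\in V_j$ put
\begin{equation}\label{SHIFT}
\widetilde\phi=\phi+\langle\phi,\sigma_j\rangle(\sigma_{j-1}-\sigma_j).
\end{equation}
This map fixes $V_j\ominus\C\sigma_j$ and sends $\sigma_j$ to $\sigma_{j-1}$. It is thus an isometry of $V_j$ onto $(V_j\ominus\C\sigma_j)\oplus\C\sigma_{j-1}$. Let $\phi$ run through the flat bases of all blocks of the chain. Then the vectors $\widetilde\phi$, together with $\sigma_{J+1}$, form an orthonormal basis of $V_0\oplus\dots\oplus V_{J+1}$.

We claim that the associated real basis \eqref{REAL} has the property required in Lemma \ref{SINGLEM}. In each of the three cases below, Lemma \ref{BLOCKS} completes the indicated set to a frame by vectors $z\in Z$. We take $h=\sum_z\cos(z\cdot x)$ and check the hypotheses of Lemma \ref{MORSE}. Multiplication by $\sqrt2$ or by $i$ does not affect this check.

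\medskip
\noindent\emph{Case 1: $\phi\in\C[B_l]$, where $l\in K_j$ and $1\le j\le J$.} We complete $B_l$. All coefficients of $\phi$ have modulus $\gamma=(\#B_l)^{-1/2}$. Let $g$ be the real part of the second term in \eqref{SHIFT}. Since $B_l\cap K_j=\{l\}$, the bound \eqref{SIZE} gives
\[
|\langle\phi,\sigma_j\rangle|=\gamma(\#K_j)^{-1/2}\le\gamma H_j^{-8}\le\gamma H_{j-1}^{-4}.
\]
Hence $\|g\|_\infty\le C_0\gamma H_{j-1}^{-3}$ by \eqref{SUP}.

Up to sign, the frequencies of $g$ lie in $K_{j-1}\cup K_j$. By \eqref{KCOORD} and the definition of a cloud, they are combinations of $l$, $v$, $\gcal_{j-1}$, $W_j$ and $e_1,\dots,e_{15}$ with coefficients of modulus at most $2H_{j-1}$. Each of these vectors other than $l$ is a combination of targets with half-integer coefficients bounded by $C_0$, and each target is a sum of six vectors of $B_l$. Therefore
\[
g(x)=G\big((m\cdot x)_{m\in B_l}\big),
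\]
where $G$ is a trigonometric polynomial in at most $487$ variables whose frequencies have coordinates bounded by $C_0H_{j-1}$. As $B_l$ is linearly independent, $\|G\|_\infty=\|g\|_\infty$. By (D),
\[
|\nabla G|+\|\nabla^2G\|\le C_0\gamma H_{j-1}^{-1}\le C_0\gamma/H_* .
\]
We fix $H_*\ge9$ so that the right side is at most $\gamma/2$. By Lemma \ref{MORSE}, $\Re\widetilde\phi+th$ is good for all $t>0$.

\medskip
\noindent\emph{Case 2: $\phi\in\C[B_l]$, where $l\in K_{J+1}$.} We complete $B_l\cup K_{J+1}$. Let $\gamma$ be as before, and put $a=\langle\phi,\sigma_{J+1}\rangle$, so that $|a|=\gamma M_*^{-1/2}$. Write
\[
\widetilde\phi=(\phi-a\sigma_{J+1})+a\sigma_J .
\]
The coefficients of the first term have modulus $\gamma$ on $B_l\setminus\{l\}$, modulus $\gamma(1-1/M_*)$ at $l$, and modulus $\gamma/M_*$ on $K_{J+1}\setminus\{l\}$. None of them vanishes.

Let $g=\Re(a\sigma_J)$. As in Case 1, the points of $K_J$ are combinations of the targets of level $J+1$ with coefficients bounded by $C_0H_J\le C_0H_*$. So $g$ is a function $G$ of the variables $m\cdot x$ with $m\in B_l\setminus\{l\}$ only. By \eqref{SUP} and (D),
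\[
|\nabla G|+\|\nabla^2G\|\le C_0\gamma M_*^{-1/2}H_*^3 .
\]
We fix $M_*\ge2$ so that the right side is at most $\gamma/2$. Lemma \ref{MORSE} applies, with $I$ corresponding to $B_l\setminus\{l\}$.

\medskip
\noindent\emph{Case 3: the vector $\sigma_{J+1}$.} We complete $K_{J+1}$ and apply Lemma \ref{MORSE} with $g=0$.

\medskip
The choices of $H_*$ and $M_*$ involved only the constants $C_0$, as was required in Section \ref{PARAM}. This proves Lemma \ref{SINGLEM}. \qed

\section{Conclusion of the proof of Theorem \ref{MAIN}}

Let $n=15+L+b$ with $b$ as in Proposition \ref{CHAINS}, and let $N$ be large. Take $A$ from Lemma \ref{SINGLEM} and put $P=S\setminus A$. Then $P$ is symmetric, consists of regular vectors and contains $Z$. By Lemma \ref{REGLEM}, $E(P)$ has an orthonormal basis of good functions. Since $E(Z)\subset E(P)$, Lemma \ref{ROT} allows us to adjoin the basis vectors of $E(A)$ given by Lemma \ref{SINGLEM}, one at a time. We obtain an orthonormal basis of $E(S)=E(P)\oplus E(A)$ consisting of good functions.

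Finitely many positive eigenvalues remain. For each of them $S$ spans $\R^n$, being nonempty and invariant under signed permutations of the coordinates. The second part of Corollary \ref{COVER}, which holds for every $N\ge1$, gives an orthonormal basis of Morse functions. This proves (i).

Translation through $(\pi,\dots,\pi)$ multiplies $\chi_k$ by $(-1)^{|k|^2}$. The eigenspaces of $\T^n_*$ are therefore exactly the eigenspaces of $\T^n$ with even eigenvalue. The bases just constructed descend to $\T_*^n$, and a good function descends to a Morse function with $2^n$ critical points. By the Morse inequalities it has at least $\binom ni$ critical points of index $i$ for every $i$, so equality holds for every $i$. This proves (ii). \qed

\begin{remark}\label{LOWDIM}
Some restriction on the dimension is necessary: no flat torus of dimension $n\le3$ has an eigenbasis with boundedly many critical points. To see this, identify the dual lattice with $\Z^n$. Write its quadratic form as $Q=\sum c_iQ_i$, with rational forms $Q_i$ and real numbers $c_i$ independent over $\Q$. Each $Q_i$ is constant on the integer points of a level set of $Q$. Approximating the $c_i$ by rationals, we get a positive definite integral form $Q_0$ with the same property.

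A positive definite rational form in at most three variables is anisotropic over some $\Q_p$, by Hilbert reciprocity \cite[Chapters III--IV]{S}. By compactness, the $p$-adic valuation of $Q_0$ is then at most some constant $c$ on $\Z^n\setminus p\Z^n$. Hence every $k\in\Z^n$ with $Q(k)=Q(p^{a+c}e_1)$ is divisible by $p^a$. Every function in this eigenspace is invariant under $p^{an}$ translations, and so has at least $p^{an}$ critical points. We do not know the least dimension in which \eqref{QUESTION} has a negative answer.
\end{remark}

\end{document}
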